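\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand\eps{\varepsilon}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\cF{\mathcal{F}}
\newcommand\cT{\mathcal{T}}
\newcommand\Kx{K^{\times}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{defn}{Definition}
\newtheorem{question}{Question}

\title{Random Geometric Graphs and Step-Isometries of Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a countable dense subset of a Banach space, and join each pair of its points at distance less than $1$ independently with probability $p$. The set $S$ is \emph{Rado} if the isomorphism type of this graph is almost surely constant. Balister, Bollob\'as, Gunderson, Leader and Walters proved that $\ell_\infty^d$ is the only finite-dimensional space in which almost all sets are Rado.

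We remove the restriction on the dimension. A separable Banach space has the property that almost all sets are Rado, for every Gaussian measure, if and only if it is a space of continuous functions on a countable compact set, with a supremum norm weighted by finitely many rationals. In every other space there is a Gaussian measure for which almost no set is Rado. If the space does not contain $c_0$ isometrically and is not $\ell_\infty^d$, then every Gaussian measure has this property.

The main tool is a description of the step-isometries on dense subsets of an arbitrary Banach space. It identifies the spaces in which all almost surjective step-isometries are isometries, and answers questions of \v{S}emrl and of Balogh, Walters and Zs\'ak.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a non-zero separable real Banach space, let $S$ be a countable dense subset of $X$, and let $0<p<1$. Bonato and Janssen~\cite{BJ} considered the random graph on $S$ in which each pair $x,y$ with $\|x-y\|<1$ is an edge with probability $p$, independently of all other pairs, and no other pair is an edge. The set $S$ is \emph{Rado} if two independent copies of this graph are almost surely isomorphic, and \emph{strongly non-Rado} if they are almost surely non-isomorphic. Our results hold for all $p$ simultaneously.

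Bonato and Janssen showed that almost all countable dense subsets of $\ell_\infty^d$ are Rado. Balister, Bollob\'as, Gunderson, Leader and Walters~\cite{BBGLW} showed that in any other finite-dimensional space almost all of them are strongly non-Rado, and asked what happens in infinite dimensions.

Both kinds of behaviour have since been found there. Bonato, Janssen and Quas proved that almost all sets are Rado in the space $c$ of convergent sequences~\cite{BJQ1}, and that for suitable measures the same is true in $c_0$ and $C[0,1]$~\cite{BJQ1,BJQ2}. In the other direction, typical sets in infinite-dimensional spaces are known to be strongly non-Rado in $\ell_p$ with $1<p<\infty$ (\v{S}emrl~\cite{Sem}), in strictly convex reflexive spaces (Balogh, Walters and Zs\'ak~\cite{BWZ}), and in strictly convex spaces with separable dual (Wang, Tang and Luo~\cite{WTL}). Balogh, Walters and Zs\'ak asked for the class of spaces in which almost all sets are Rado, where `almost all' is to apply to all sensible measures. Our first result determines this class.

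By a \emph{Gaussian measure} we always mean a centred Gaussian Borel probability measure $\gamma$ on $X$ with full support. A sequence of independent samples from $\gamma$ is almost surely dense, and `$\gamma$-almost every countable dense set' refers to this random set.

\begin{defn}
A Banach space is \emph{exceptional} if it is isometric to the space of continuous real functions on a non-empty countable compact metric space $L$, with the norm
\[
\|x\|=\sup_{t\in L}|x(t)|/\nu(t),
\]
for some bounded (not necessarily continuous) function $\nu\colon L\to\{1,2,\dots\}$.
\end{defn}

\begin{theorem}\label{t:main}
Let $X$ be a separable Banach space. If $X$ is exceptional then, for every Gaussian measure $\gamma$, $\gamma$-almost every countable dense set is Rado. If $X$ is not exceptional, then there is a Gaussian measure $\gamma$ such that $\gamma$-almost every countable dense set is strongly non-Rado.
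\end{theorem}

The finite-dimensional exceptional spaces are exactly the spaces $\ell_\infty^d$. The space $c$ is exceptional, but $c_0$ and $C[0,1]$ are not, so the results of~\cite{BJQ1,BJQ2} for these two spaces fail for some Gaussian measures.

To say more we need a substitute for the maximal $\ell_\infty^d$ summand used in~\cite{BBGLW}. For any Banach space $X$, let $K$ be the weak* closure of the set of extreme points of the dual unit ball. A function $u$ on a subset of $K$ is \emph{homogeneous} if $u(\lambda\phi)=\lambda u(\phi)$ whenever $\lambda\in\R$ and both $\phi$ and $\lambda\phi$ lie in that subset. Let $\cH$ be the space of continuous homogeneous functions on $K$, with the supremum norm. Evaluation makes $X$ a closed subspace of $\cH$. For $u\in\cH$ put $O_u=\{\phi\in K:u(\phi)\ne0\}$.

\begin{defn}
A vector $h\in X$ is \emph{flexible} if
\begin{enumerate}[(F1)]
\item every $u\in\cH$ with $O_u\subseteq O_h$ belongs to $X$, and
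\item there is a continuous $N\colon O_h\to\Z\setminus\{0\}$ such that $1/N$ is homogeneous.
\end{enumerate}
The \emph{flexible subspace} $W$ of $X$ is the closed span of the flexible vectors.
\end{defn}

The following theorem contains Theorem~\ref{t:main}.

\begin{theorem}\label{t:precise}
Let $X$ be a separable Banach space with flexible subspace $W$.
\begin{enumerate}[(i)]
\item If $X$ is exceptional then, for every Gaussian measure, almost every countable dense set is Rado.
\item If $W\ne X$ then, for every Gaussian measure, almost every countable dense set is strongly non-Rado.
\item If $W=X$ and $X$ is not exceptional then, for some Gaussian measure, almost every countable dense set is strongly non-Rado.
\item If $W\ne\{0\}$, then some countable dense set is Rado.
\end{enumerate}
\end{theorem}

In Part (iii), `some' cannot be replaced by `every', because of the result of~\cite{BJQ1} for $c_0$. In most classical spaces $W$ is easy to find.

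\begin{proposition}\label{p:noc0}
If a Banach space $X$ has no subspace isometric to $c_0$, then $W$ is isometric to $\ell_\infty^d$ for some finite $d\ge0$, and $X=(U\oplus W)_\infty$ for some closed subspace $U$. Moreover, $W$ contains every one-dimensional $\ell_\infty$-summand of $X$.
\end{proposition}

So Part (ii) applies to every infinite-dimensional separable space that does not contain $c_0$ isometrically. This covers reflexive, strictly convex and smooth spaces, as well as $L_1$ and $\ell_1$. The case of $\ell_1$ was asked about in~\cite{BWZ}.

The link between the graphs and the geometry is provided by the following maps.

\begin{defn}
Let $S$ be dense in $X$. A map $f\colon S\to X$ is a \emph{step-isometry} if
\[
\|x-y\|<k\iff\|f(x)-f(y)\|<k\qquad(x,y\in S)
\]
for all integers $k\ge1$, and a \emph{coarse step-isometry} if this holds for all integers $k\ge k_0$, for some $k_0$. It is \emph{almost surjective} if $\sup_{y\in X}\dist(y,f(S))<\infty$. A \emph{symmetry} of $S$ is a coarse step-isometry that maps $S$ bijectively to itself.
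\end{defn}

\begin{lemma}[Bonato and Janssen~\cite{BJ}; see also~\cite{BJQ1,BWZ}]\label{l:BJ}
Let $S$ be a countable dense subset of a normed space. Almost surely, for all $x,y\in S$ and all integers $k\ge2$, the graph distance from $x$ to $y$ is at most $k$ if and only if $\|x-y\|<k$. Hence, almost surely, every isomorphism between two copies of the random graph is a symmetry of $S$.
\end{lemma}

Our description of step-isometries does not need $X$ to be separable.

\begin{theorem}\label{t:step}
Let $S$ be dense in a Banach space $X$, and let $f\colon S\to X$ be an almost surjective coarse step-isometry. Then there is a surjective affine isometry $A$ of $X$ such that $f-A$ is bounded and takes its values in $W$. Conversely, any closed subspace that can replace $W$ in this statement, even just for bijective step-isometries $X\to X$, contains $W$.
\end{theorem}

\begin{corollary}\label{c:rigid}
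For a Banach space $X$ the following are equivalent.
\begin{enumerate}[(a)]
\item $X$ has no non-zero flexible vector.
\item Every almost surjective step-isometry on a dense subset of $X$ extends to a surjective affine isometry.
\item Every bijective step-isometry $X\to X$ is an isometry.
\end{enumerate}
\end{corollary}

\v{S}emrl~\cite[Problems 5.2 and 5.3]{Sem} asked which spaces satisfy (b), and which satisfy its analogue for maps with dense image. The latter property lies between (b) and (c), so Corollary~\ref{c:rigid} settles both problems. (We take their statements from~\cite{WTL}, where such properties are proved for several classes, including complex spaces and uniformly non-square spaces of dimension at least two.) Together with Proposition~\ref{p:noc0}, it shows that a reflexive space satisfies (c) if and only if it has no one-dimensional $\ell_\infty$-summand, which answers another question from~\cite{BWZ}.

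We shall also need to know how a step-isometry acts on individual functionals. Write $\Kx=K\setminus\{0\}$.

\begin{theorem}\label{t:coord}
Let $S$ be dense in a Banach space $X$, and let $f\colon S\to X$ be a coarse step-isometry with dense image. Then there are a surjective linear isometry $Q$ and, for each $\phi\in\Kx$, an increasing homeomorphism $g_\phi$ of $\R$ with $g_\phi(t+1)=g_\phi(t)+1$, such that
\[
\phi(Q^{-1}f(x))=g_\phi(\phi(x))\qquad(x\in S).
\]
In particular, $f$ is a step-isometry.
\end{theorem}

The paper is arranged as follows. Section~\ref{s:prelim} collects the results that we quote, and Section~\ref{s:flex} studies the flexible subspace. Section~\ref{s:extreme} proves Theorem~\ref{t:coord}. In Section~\ref{s:fourier} we prove Theorem~\ref{t:step}, by building flexible vectors out of the Fourier coefficients of a step-isometry. Section~\ref{s:bf} finds the Rado sets. Section~\ref{s:level} constructs a function whose level sets have many different topological types, and Section~\ref{s:proof} uses it to finish the proof of Theorem~\ref{t:precise}. We end with some examples and open problems.

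\section{Banach Space Preliminaries}\label{s:prelim}

Dual spaces always carry the weak* topology. We write $B^*$ for the dual unit ball and $E$ for its set of extreme points, so that $K=\overline E$. The set $K$ is compact and symmetric, and it may contain functionals of norm less than one, including $0$. Each $x\in X$ attains its norm at a point of $E$. Hence
\begin{equation}\label{e:norm}
\|x\|<k\iff \phi(x)<k\text{ for all }\phi\in\Kx .
\end{equation}
A \emph{line} in $X^*$ means a one-dimensional subspace. Since $W$ is defined in terms of the norm, it is invariant under surjective linear isometries of $X$.

Apart from the Mazur--Ulam theorem, that surjective isometries are affine, we need two results about Banach spaces.

\begin{theorem}[Gevirtz~\cite{Gev}; Omladi\v{c} and \v{S}emrl~\cite{OS}]\label{t:OS}
Suppose that $f\colon X\to X$ is surjective and that $\|f(x)-f(y)\|-\|x-y\|$ is bounded on $X\times X$. Then there is a surjective linear isometry $Q$ such that $f-Q$ is bounded.
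\end{theorem}

\begin{theorem}[Rainwater~\cite{Rai}]\label{t:rain}
If $(x_n)$ is a bounded sequence in $X$ and $\phi(x_n)\to0$ for every $\phi\in E$, then $x_n\to0$ weakly.
\end{theorem}

We also use two standard facts about a Gaussian measure (see~\cite{Bog}). Each non-zero functional has a non-degenerate normal distribution. Also, there is a dense subspace, the Cameron--Martin space, such that for each non-zero $v$ in it, any Borel set that meets every translate of $\R v$ in a finite set is null.

Call a coarse step-isometry $f\colon S\to X$ \emph{normalised} if $0\in S$, $f(0)=0$, and $f(x)-x$ is bounded. Theorem~\ref{t:OS} gives the following reduction, as in~\cite{BWZ,WTL}.

\begin{lemma}\label{l:normalise}
Let $f\colon S\to X$ be an almost surjective coarse step-isometry, and let $x_0\in S$. Then there is a surjective linear isometry $Q$ such that the map $x\mapsto Q^{-1}(f(x+x_0)-f(x_0))$ on $S-x_0$ is normalised.
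\end{lemma}
\begin{proof}
The map $f$ changes distances by at most $k_0$. Let $D$ be a maximal subset of $S$ whose points are at mutual distance at least $2$. Every point of $X$ is at distance less than $3$ from $D$ and, for some $M$, at distance less than $M$ from $f(D)$. Put $\tilde f(d+z)=f(d)+Mz$ for $d\in D$ and $\|z\|<1$. For any other $x$, put $\tilde f(x)=f(d)$ for some $d\in D$ with $\|x-d\|<3$. Then $\tilde f$ is surjective, it changes distances by a bounded amount, and $\tilde f-f$ is bounded on $S$. Apply Theorem~\ref{t:OS} to $\tilde f$.
\end{proof}

\section{The Flexible Subspace}\label{s:flex}

The spaces $\cH$ are the $G$-spaces of Grothendieck; see~\cite{LW}. We first show that $W$ is a space of the same kind. Note that if $h$ is flexible, then so is every $u\in\cH$ with $O_u\subseteq O_h$.

\begin{lemma}\label{l:W}
Let $K_0$ be the set of $\phi\in K$ that vanish on $W$. Then $W$ consists of all $u\in\cH$ that vanish on $K_0$. In particular, if $W=X$ then $X=\cH$.
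\end{lemma}
\begin{proof}
Let $u\in\cH$ vanish on $K_0$, and let $\eps>0$. The compact set $\{|u|\ge\eps\}$ is covered by sets $O_{h_1},\dots,O_{h_m}$ with each $h_i$ flexible. For $\delta>0$ put
\[
u_i=\frac{u\,|h_i|}{\delta|u|+\sum_j|h_j|},
\]
with $u_i=0$ where the denominator vanishes. Since $|u_i|\le|u|$, the function $u_i$ is continuous. It is homogeneous and $O_{u_i}\subseteq O_{h_i}$, so it is flexible. If $\delta$ is small enough, then $\|u-\sum_iu_i\|\le\eps$. Thus $u\in W$. The reverse inclusion is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:noc0}]
Call a non-zero $y\in W$ an \emph{atom} if $O_y$ lies in a single line. If $y\in W$ is non-zero and is not an atom, choose linearly independent $\phi_1,\phi_2\in O_y$, and $x_1,x_2\in X$ with $\phi_i(x_j)=\delta_{ij}$. By Lemma~\ref{l:W}, the two functions
\[
\sgn(y)\min\bigl(|y|,\max(0,\pm(|x_1|-|x_2|))\bigr)
\]
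lie in $W$. They are non-zero, and they are supported on disjoint subsets of $O_y$.

An infinite sequence of disjointly supported unit vectors would span $c_0$ isometrically. So this splitting cannot continue for ever, and for each non-zero $y\in W$ there is an atom $e$ with $O_e\subseteq O_y$. For the same reason there are, up to scalar multiples, only finitely many atoms $e_1,\dots,e_d$. Take them to be unit vectors, choose $\phi_i\in K$ with $\phi_i(e_i)=1$, and let $U=\bigcap_i\ker\phi_i$. Each $u\in U$ vanishes on every $O_{e_i}$. Therefore $X=(U\oplus\R e_1\oplus\dots\oplus\R e_d)_\infty$ and $U\cap W=\{0\}$, so the $e_i$ span $W$.

Finally, suppose that $X=(U'\oplus\R e)_\infty$ with $\|e\|=1$, and let $\phi$ be the coordinate functional of $e$. Every point of $E$ other than $\pm\phi$ vanishes at $e$. So $O_e=\{\pm\phi\}$, and $e$ is flexible.
\end{proof}

Next we show how to recognise the exceptional spaces.

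\begin{lemma}\label{l:exc}
If $W=X$, the set $K$ is countable, and $0\notin K$, then $X$ is exceptional.
\end{lemma}
\begin{proof}
By Baire's theorem there is an $h_0\in X$ with $O_{h_0}=K$. The set $U=\{\phi\in K:\phi(h_0)>0\}$ is compact, and $K=U\cup-U$. Let $\pi(\phi)=\phi/\phi(h_0)$ and $L=\pi(U)$. Then $L$ is countable and compact, hence metrisable and zero-dimensional, and $\pi\colon U\to L$ is a quotient map that identifies exactly the proportional points.

The sets $\pi(U\cap O_h)$ with $h$ flexible form an open cover of $L$. Refine it to a finite partition into clopen sets, and over each piece use the absolute value of the function given by (F2). This yields a continuous $N\colon U\to\N$ such that $1/N$ is homogeneous, and $N$ is bounded by compactness. Now $u\mapsto Nu$ is a linear bijection from $X=\cH$ to the space of continuous functions on $U$ that are constant on the fibres of $\pi$, that is, to $C(L)$. It is an isometry for the weight $\nu(t)=\min\{N(\phi):\pi(\phi)=t\}$.
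\end{proof}

Flexible vectors give rise to step-isometries. Fix a flexible $h$, with $N$ as in (F2). For a finite non-empty $D\subset X$ and $0<\eps<1$, define $T_{D,\eps}(x)=x+\eps J_D(x)$, where $J_D(x)$ is the function on $K$ that vanishes outside $O_h$ and is given on $O_h$ by
\[
J_D(x)(\phi)=\sgn(\phi(h))\,\min\Bigl(|\phi(h)|,\ \dist\bigl(\phi(x),\,\phi(D)+N(\phi)^{-1}\Z\bigr)\Bigr).
\]

\begin{lemma}\label{l:T}
The map $T_{D,\eps}$ is a bijective step-isometry of $X$ that fixes $D$ pointwise. For $\phi\in O_h$ we have $\phi(T_{D,\eps}(x))=g(\phi(x))$, where $g$ is an increasing homeomorphism of $\R$ that commutes with translation by $1/N(\phi)$.
\end{lemma}
\begin{proof}
The function $J_D(x)$ is homogeneous, continuous on $O_h$, and bounded in modulus by $|h|$. So it lies in $\cH$ and hence, by (F1), in $X$. The map $J_D\colon X\to X$ is $1$-Lipschitz and vanishes on $D$. Thus $T_{D,\eps}$ fixes $D$, and it is a bijection by the contraction mapping theorem.

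For $\phi\in O_h$, the function $g$ is the identity plus an $\eps$-Lipschitz function of period $1/|N(\phi)|$. For $\phi\notin O_h$ we have $\phi(T_{D,\eps}(x))=\phi(x)$. In both cases the truth of $\phi(x-y)<k$ is preserved for each integer $k$, so \eqref{e:norm} shows that $T_{D,\eps}$ is a step-isometry.
\end{proof}

\section{Extreme Functionals}\label{s:extreme}

In this section and the next, $f\colon S\to X$ is a normalised coarse step-isometry, and $F(x)=f(x)-x$.

The first lemma detects a functional by measuring distances to a remote point. Wang, Tang and Luo~\cite[Section 2]{WTL} proved the case $k=0$ in this way when $\phi$ is the derivative of the norm at a G\^ateaux smooth point, and they also used the associated monotone functions. Working with slices lets us treat all of $K$, in any Banach space.

\begin{lemma}\label{l:order}
Let $\phi\in K$, $x,y\in S$ and $k\in\Z$. If $\phi(x-y)<k$, then $\phi(f(x)-f(y))\le k$.
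\end{lemma}
\begin{proof}
Suppose not. Then, for some $0<\eps<1$, the relatively open set
\[
V=\{\psi\in B^*:\psi(x-y)<k-\eps,\ \psi(f(x)-f(y))>k\}
\]
meets $K$, and so contains an extreme point of $B^*$. The set $B^*\setminus V$ is a union of two compact convex sets, so its convex hull is compact and omits this extreme point. By the Hahn--Banach theorem there are a unit vector $v$ and $\delta>0$ such that $V$ contains every $\psi\in B^*$ with $\psi(v)>1-\delta$. If $\|w-tv\|\le M$ and $\psi\in B^*$ satisfies $\psi(w)=\|w\|$, then $t\psi(v)\ge t-2M$. So such a $\psi$ lies in $V$ once $t>2M/\delta$.

There are arbitrarily large $t$ for which we can find an integer $m$ and a point $z\in S$ with $\|z+tv\|<1$ and $m<\|y-z\|<m+\eps$. The vectors $x-z$ and $f(y)-f(z)$ differ from $tv$ by amounts bounded independently of $t$. So, for large $t$, they attain their norms at functionals $\psi_1,\psi_2\in V$ respectively. Now
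\[
\|x-z\|=\psi_1(x-y)+\psi_1(y-z)<k+m .
\]
For large $t$ it follows that $\|f(x)-f(z)\|<k+m$, and also that $\|f(y)-f(z)\|\ge m$. But then
\[
\|f(x)-f(z)\|\ge\psi_2(f(x)-f(y))+\psi_2(f(y)-f(z))>k+m,
\]
a contradiction.
\end{proof}

For $\phi\in\Kx$ and $t\in\R$, define
\[
g_\phi(t)=\sup\{\phi(f(x))+k:x\in S,\ k\in\Z,\ \phi(x)+k<t\},\qquad F_\phi(t)=g_\phi(t)-t.
\]
Since $\phi(S)$ is dense in $\R$, we have $|F_\phi|\le\sup\|F\|$. The function $g_\phi$ is non-decreasing and left-continuous, and $F_\phi$ has period $1$. Also $g_\phi(t)$ is lower semicontinuous, hence Borel, as a function of $(\phi,t)$. By Lemma~\ref{l:order},
\begin{equation}\label{e:sandwich}
g_\phi(\phi(x))\le\phi(f(x))\le g_\phi(\phi(x)+)\qquad(x\in S).
\end{equation}
So, if $F_\phi$ is continuous at $t$, then
\begin{equation}\label{e:limit}
\phi(F(x_j))\to F_\phi(t)\quad\text{whenever $x_j\in S$ and $\phi(x_j)\to t$.}
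\end{equation}

\begin{lemma}\label{l:L1}
The map $\phi\mapsto F_\phi$ from $\Kx$ to $L_1[0,1]$ is continuous.
\end{lemma}
\begin{proof}
Given $\phi\in\Kx$ and $\eps>0$, choose $x_0,\dots,x_m\in S$ with $-1<\phi(x_0)<0$, $1<\phi(x_m)<2$ and $0<\phi(x_i-x_{i-1})<\eps$ for all $i$. These inequalities also hold for all $\psi$ near $\phi$. On the interval $(\psi(x_{i-1}),\psi(x_i)]$, the function $g_\psi$ lies between $\psi(f(x_{i-1}))$ and $\psi(f(x_i))$. So, in $L_1[0,1]$, it is within $\eps(3+2\sup\|F\|)$ of a step function that depends continuously on $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coord}]
By Lemma~\ref{l:normalise} we may assume that $f$ is normalised. It is injective, because for $x\ne y$ and any integer $k\ge k_0$ some $z\in S$ has $\|x-z\|<k<\|y-z\|$. So $f^{-1}$ is a normalised coarse step-isometry on the dense set $f(S)$.

First let $\phi\in E$, and suppose that $\phi(x-y)<k$, where $x,y\in S$ and $k\in\Z$. Take an integer $m\ge k_0$. As $\|\phi\|=1$, there is a $z\in S$ with $\|x-z\|<m$ and with $\phi(x-z)$ so close to $m$ that $\phi(z-y)<k-m$. Then $\phi(f(x)-f(z))<m$ and, by Lemma~\ref{l:order}, $\phi(f(z)-f(y))\le k-m$. Hence $\phi(f(x)-f(y))<k$. The same argument applies to $f^{-1}$. Thus $\phi(x)+k\mapsto\phi(f(x))+k$ is an order isomorphism between two dense subsets of $\R$, and so $g_\phi$ is continuous.

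Now let $\phi\in\Kx$ and $t\in\R$. Choose $x\in X$ with $\phi(x)=t$, and sequences $x_j,y_j\in S$ tending to $x$ with $\phi(x_j)<t<\phi(y_j)$. The bounded sequence $f(y_j)-f(x_j)$ tends to zero at each point of $E$, by the previous paragraph and \eqref{e:sandwich}. By Theorem~\ref{t:rain},
\[
g_\phi(t+)-g_\phi(t)\le\phi(f(y_j)-f(x_j))\to0 .
\]
So $g_\phi$ is continuous, and $\phi(f(x))=g_\phi(\phi(x))$ on $S$. The corresponding function for $f^{-1}$ is a continuous inverse of $g_\phi$. The last assertion of the theorem follows from \eqref{e:norm}.
\end{proof}

\section{Proof of Theorem~\ref{t:step}}\label{s:fourier}

We shall show that a functional on which $f$ acts non-trivially cannot vanish on $W$. The method is to smooth $F$ along finite-dimensional subspaces and test the result against the measures on $K$ that annihilate $X$. Smoothing of this sort is familiar from the study of functions that operate on function spaces~\cite{dLK}.

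Write $e(t)=\exp(2\pi it)$, and let $c_n(\phi)=\int_0^1F_\phi(t)e(-nt)\,dt$. By Lemma~\ref{l:L1}, each $c_n$ is continuous on $\Kx$. The variation of $F_\phi$ over a period is at most $2$, so $|nc_n(\phi)|\le1$. For $\phi\in\Kx$ and real $\lambda\ne0$, define
\[
a(\lambda\phi)=\lambda\lim_{T\to\infty}\frac1{2T}\int_{-T}^TF_\phi(t)e(-\lambda t)\,dt ,
\]
and put $a=0$ at all other points of $X^*$. This is well defined: if $\phi$ and $\kappa\phi$ are both in $\Kx$, then \eqref{e:limit} gives $F_{\kappa\phi}(\kappa t)=\kappa F_\phi(t)$ for all but countably many $t$. Since $F_\phi$ has period $1$,
\begin{equation}\label{e:a}
a(n\phi)=nc_n(\phi)\quad(n\in\Z),\qquad a(\lambda\phi)=0\quad(\lambda\notin\Z).
\end{equation}
In particular, $a$ is a Borel function and $|a|\le1$.

For $v\in X$ let $\Sigma_v=\{\xi\in X^*:1<\xi(v)<2\}$. For every $\phi\in K$,
\begin{equation}\label{e:harm}
\sum_{n\in\Z:\ n\phi\in\Sigma_v}1/|n|\le1 .
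\end{equation}
Indeed, the integers $n$ that occur have the same sign and, if the least value of $|n|$ is $n_0$, they all satisfy $|n|<2n_0$.

\begin{lemma}\label{l:fourier}
Let $\mu$ be a signed Radon measure on $K$ that annihilates $X$, let $v\in X$, and let $b$ be a bounded complex Borel function on $X^*$ that vanishes outside $\Sigma_v$. Then
\[
\int_K\sum_{n\ne0}\frac{a(n\phi)\,b(n\phi)}{n}\,d\mu(\phi)=0 .
\]
\end{lemma}
\begin{proof}
We may assume that $\mu$ has no mass at $0$. By \eqref{e:harm}, the left-hand side equals $\int b\,d\omega$, where $\omega$ is a complex measure on $\Sigma_v$ that is an absolutely convergent sum of Radon measures, and so is Radon. We must show that $\omega=0$. By the Stone--Weierstrass theorem and tightness, a Radon measure on $X^*$ is determined by its finite-dimensional marginals. So it is enough to show that these vanish.

By regularity, $|\mu|$ is carried by $\bigcup_jO_{u_j}$ for some sequence of unit vectors $u_j$. For each $\phi$ in this union, the power series $\sum_js^j\phi(u_j)$ has only countably many zeros in $(0,1)$. By Fubini's theorem there is therefore a vector $v_2=\sum_js^ju_j$ with $\phi(v_2)\ne0$ for $|\mu|$-almost every $\phi$. Let $v_1=v$, let $v_3,\dots,v_m\in X$ be arbitrary, and write
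\[
\pi(\xi)=(\xi(v_1),\dots,\xi(v_m)),\qquad x_t=\sum_it_iv_i\quad(t\in\R^m).
\]

If $\pi(\phi)\ne0$, then $F_\phi$ is continuous at $\phi(x_t)$ for almost every $t$. Hence, for almost every $t$, this holds for $|\mu|$-almost every $\phi$. For such a $t$, take $y_j\in S$ with $y_j\to x_t$. We have $\int\phi(F(y_j))\,d\mu(\phi)=0$, because $F(y_j)\in X$. By \eqref{e:limit} and dominated convergence,
\begin{equation}\label{e:ann}
\int F_\phi(\phi(x_t))\,d\mu(\phi)=0\quad\text{for almost every }t\in\R^m.
\end{equation}

Let $\theta$ be a smooth function with compact support in $(1,2)\times\R^{m-1}$, and write $\theta(s)=\int\rho(t)e(s\cdot t)\,dt$ with $\rho$ integrable. The Fej\'er means of $F_\phi$ converge to $F_\phi$ boundedly and almost everywhere. So, when $\pi(\phi)\ne0$,
\[
\int\rho(t)F_\phi(\phi(x_t))\,dt=\sum_nc_n(\phi)\,\theta(n\pi(\phi))=\sum_{n\ne0}\frac{a(n\phi)}n\,\theta(\pi(n\phi)),
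\]
where the sums have only finitely many non-zero terms. Integrating with respect to $\mu$ and using \eqref{e:ann} gives $\int\theta\circ\pi\,d\omega=0$. Thus the image of $\omega$ under $\pi$ is zero, as required.
\end{proof}

\begin{lemma}\label{l:findflex}
Suppose that $\phi_0\in K$ and that $\phi_0(F(x))\ne0$ for some $x\in S$. Then there is a flexible vector $h$ with $\phi_0(h)\ne0$.
\end{lemma}
\begin{proof}
If $F_{\phi_0}$ were constant almost everywhere then, by left-continuity, it would be constant. By \eqref{e:sandwich}, $\phi_0\circ F$ would then be constant too, which is impossible as $F(0)=0$. So $a(n_0\phi_0)\ne0$ for some integer $n_0\ne0$. Choose $v\in X$ with $n_0\phi_0(v)=3/2$. Choose a continuous $\tau\colon\R\to[0,1]$ that vanishes outside $(1,2)$, equals $1$ at $3/2$, and vanishes at $n\phi_0(v)$ for every integer $n\ne n_0$. Put
\[
s(\xi)=|a(\xi)|\,\tau(\xi(v))\qquad(\xi\in X^*).
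\]

For $\phi\in K$, only finitely many of the numbers $s(n\phi)$, $n\in\Z$, are non-zero. Let $d(\phi)$ be the largest of these numbers minus the second largest, counted with multiplicity. Let $O=\{\phi\in K:d(\phi)>0\}$ and, for $\phi\in O$, let $N(\phi)$ be the unique $n$ that maximises $s(n\phi)$. Note that $\phi_0\in O$.

Near a point $\phi$ with $\phi(v)\ne0$, only finitely many of the functions $\psi\mapsto s(n\psi)$ are not identically zero, and each of them is continuous. So $d$ is continuous on $O_v$, the set $O\subseteq O_v$ is open, and $N$ is locally constant. By \eqref{e:a}, the integer multiples of $\phi\in\Kx$ include every point of the line $\R\phi$ at which $s\ne0$. So $d(\phi)$ and $N(\phi)\phi$ depend only on this line, and in particular $1/N$ is homogeneous.

Let $h=d/N$ on $O$, and $h=0$ elsewhere. Then $h$ is homogeneous. It is continuous, because $|h|\le d$ and, on $O$, also $|h(\phi)|\le1/|N(\phi)|<|\phi(v)|$. Thus $h\in\cH$, $O_h=O$, and (F2) holds. It remains to show that every $u\in\cH$ with $O_u\subseteq O$ lies in $X$. This gives both (F1) and the fact that $h\in X$.

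Let $\Xi=\{N(\phi)\phi:\phi\in O\}$. This is a Borel subset of $\Sigma_v$ on which $a\ne0$. For $\phi\in K$ and $n\in\Z$, we have $n\phi\in\Xi$ if and only if $\phi\in O$ and $n=N(\phi)$. Define $b=0$ outside $\Xi$, and
\[
b(N(\phi)\phi)=\frac{N(\phi)u(\phi)}{a(N(\phi)\phi)}\qquad(\phi\in O).
\]
This is well defined since $u$ and $1/N$ are homogeneous, and it is Borel. Let $\mu$ annihilate $X$. Applying Lemma~\ref{l:fourier} to $b\,\mathbf 1_{\{|b|\le M\}}$ shows that the integral of $u$ with respect to $\mu$ over $\{\phi\in O:|b(N(\phi)\phi)|\le M\}$ is zero. Letting $M\to\infty$ gives $\int u\,d\mu=0$. Since $X$ is a closed subspace of $C(K)$, the Hahn--Banach theorem shows that $u\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:step}]
By Lemma~\ref{l:normalise} and the invariance of $W$, we may assume that $f$ is normalised. By Lemma~\ref{l:findflex}, each $F(x)$ vanishes on $K_0$. So $F(x)\in W$ by Lemma~\ref{l:W}, and we may take $A$ to be the identity.

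For the converse, let $W'$ be a closed subspace with the stated property, and let $h$ be flexible. Consider the step-isometry $T_{\{0\},1/2}$ of Lemma~\ref{l:T}, and write $J=J_{\{0\}}$. An affine map at bounded distance from $T_{\{0\},1/2}$ must be a translation. As $J(0)=0$, it follows that $J(x)\in W'$ for all $x$. For $0<t<1$, the function $J(th)/t$ lies between $0$ and $h$, and it equals $h$ wherever $t|Nh|\le1/2$. Since $N$ is bounded on each compact set $\{|h|\ge\eps\}$, we get $J(th)/t\to h$ in norm as $t\to0$. Hence $h\in W'$.
\end{proof}

Corollary~\ref{c:rigid} follows. The first half of the theorem shows that (a) implies (b), and (b) trivially implies (c). The second half, with the Mazur--Ulam theorem, shows that (c) implies (a).

\section{The Back and Forth Method}\label{s:bf}

From now on $X$ is separable. Both of our results on Rado sets use the following form of the standard argument.

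\begin{lemma}\label{l:bf}
Let $S$ be a countable dense set. Let $\cF$ be a family of injections from non-empty finite subsets of $S$ into $S$ that is closed under inverses and contains a map with a one-point domain. Suppose that, for each $\pi\in\cF$ with domain $D$,
\begin{enumerate}[(a)]
\item $\|x-y\|<1$ if and only if $\|\pi(x)-\pi(y)\|<1$, for $x,y\in D$, and
\item for each $x\in S\setminus D$ there are infinitely many $y\in S$ such that $\pi\cup\{(x,y)\}\in\cF$.
\end{enumerate}
Then $S$ is Rado.
\end{lemma}
\begin{proof}
Fix $\pi$ and $x$ as in (b), and a set $D'\subseteq\{z\in D:\|z-x\|<1\}$. For each $y$ given by (b), consider the event that the neighbours of $y$ in $\pi(D)$ are exactly the points of $\pi(D')$. By (a), these events have the same positive probability, and they are independent. So almost surely one of them occurs. There are only countably many choices of $\pi$, $x$ and $D'$, so almost surely this holds for all of them, in both graphs.

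Any member of $\cF$ that is a partial isomorphism between the two graphs can then be extended within $\cF$, as a partial isomorphism, so as to include any given point in its domain or in its range. Starting from a one-point map and alternating between the two, we obtain an isomorphism.
\end{proof}

The next proof adapts the argument of Bonato, Janssen and Quas~\cite{BJQ1} for $c$.

\begin{proof}[Proof of Theorem~\ref{t:precise}(i)]
Let $X$ be $C(L)$ with weight $\nu$. As $L$ is countable, almost surely $x(t)-y(t)\notin\Z$ for all $t\in L$ and all distinct $x,y\in S$. We show that any countable dense $S$ with this property is Rado. Let $\cF$ consist of the finite partial injections $\pi$ such that $\lfloor\pi(x)-\pi(y)\rfloor=\lfloor x-y\rfloor$, as functions on $L$, for all $x,y$ in the domain.

For distinct $x,y\in S$, compactness shows that $x-y$ is bounded away from $\Z$. Since $\nu$ is bounded and integer-valued, $\|x-y\|<1$ if and only if $-\nu\le\lfloor x-y\rfloor<\nu$ everywhere. This gives (a).

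For (b), let $\pi$ have domain $\{x_1,\dots,x_n\}$, and let $x$ be another point of $S$. The functions $k_i=\lfloor x-x_i\rfloor$ are continuous. For all $i$ and $j$ we have $x_i+k_i<x_j+k_j+1$ everywhere, since $x$ lies between the two sides. Hence $\pi(x_i)+k_i<\pi(x_j)+k_j+1$ everywhere. So the set of $y\in C(L)$ satisfying
\[
\max_i(\pi(x_i)+k_i)<y<\min_j(\pi(x_j)+k_j+1)
\]
is open and non-empty. Each of the infinitely many points of $S$ in this set is a suitable image for $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:precise}(iv)]
Fix a flexible $h\ne0$ and a point $\phi\in O_h$, and let $\xi=N(\phi)\phi$. Call a set \emph{free} if $\xi(x-y)\notin\Z$ for all distinct $x,y$ in it. Let $\cT$ be the group generated by the maps $T_{D,\eps}$. By Lemma~\ref{l:T}, its members are step-isometries that take free sets to free sets.

We build a free set $S$ one point at a time, by carrying out tasks of two kinds. The first kind is to add a point in a given member of a countable base for $X$, which is clearly possible. For the second kind we are given a map $\pi\colon D\to D'$ between non-empty sets of points already chosen, which is the restriction of some $T\in\cT$, and a chosen point $x\notin D$. We take $D'=\pi(D)$. The task is to add a new point $y$ such that $\pi\cup\{(x,y)\}$ is also the restriction of a member of $\cT$. Since $D\cup\{x\}$ is free, so is its image under $T$, and therefore $\xi(J_{D'}(T(x)))\ne0$. So, for all but finitely many $\eps\in(0,1)$, the point $y=T_{D',\eps}(T(x))$ is new and keeps the set free. The map $T_{D',\eps}\circ T$ shows that this $y$ completes the task.

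Only countably many tasks ever arise, so we can arrange to perform each one infinitely often. Then $S$ is dense, and Lemma~\ref{l:bf} applies to the family of finite partial maps of $S$ that are restrictions of members of $\cT$.
\end{proof}

\section{Level Sets}\label{s:level}

By Theorem~\ref{t:coord}, a symmetry preserves the topological type of the set on which given points of $S$ agree. To exploit this we need a function whose level sets have many different types, and continue to do so after a Lipschitz perturbation.

We use a classical family of zero-dimensional compact metrisable spaces. For $m\ge1$, form $Y_m$ from a Cantor set and the ordinal interval $[0,\omega^m]$ by identifying one point of the former with $\omega^m$. For an infinite set $M\subseteq\N$, let $Y_M$ be the one-point compactification of the disjoint union of the $Y_m$ with $m\in M$. The space $Y_M$ determines $M$. Indeed, $m\in M$ if and only if some point of the perfect kernel of $Y_M$ is a limit of points of Cantor--Bendixson rank $m-1$, but not of points of rank $m$. (Isolated points have rank $0$, and points of the perfect kernel have no rank.)

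\begin{lemma}\label{l:level}
Let $L$ be a compact metric space and let $C\subseteq L$ be a Cantor set. There are a continuous map $w\colon L\to\R^2$ and, for each $1$-Lipschitz $v\colon L\to\R^2$, a set $A_v\subset\R^2$ of positive area, such that the level sets
\[
\{t\in L:w(t)+v(t)=c\}\qquad(c\in A_v)
\]
are contained in $C$ and are pairwise non-homeomorphic. Moreover, the set of pairs $(v,c)$ with $c\in A_v$ is closed.
\end{lemma}
\begin{proof}
\emph{The tree.} Represent $Y_m$ as the space of infinite branches of a finitely branching rooted tree $\mathsf T_m$ without leaves. We define a tree $\mathsf T$ in which each node $\sigma$ at level $n$ carries a label and a closed square $R_\sigma\subset\R^2$ of side $2^{-n}$. The root $o$ is at level $0$ and has label $*$, and $R_o$ is at distance more than $\diam L$ from the origin.

Divide each $R_\sigma$ into four closed quarters, numbered $j=1,\dots,4$. For each $j$, the node $\sigma$ has the following children, all of which have the $j$th quarter as their square. If $\sigma$ has label $*$ and level $n$, there are two: one labelled $*$, and one labelled by the root of $\mathsf T_{4n+j}$. If $\sigma$ is labelled by a node of $\mathsf T_m$, there is one for each child of that node, labelled by that child.

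Suppose that we start at $o$ and, at each node reached, choose one quarter and keep exactly the children with that square. The resulting subtree has a unique branch labelled $*$ throughout. If $j_0,j_1,\dots$ are the quarters chosen along that branch, then the space of branches of the subtree is homeomorphic to $Y_M$, where $M=\{4n+j_n:n\ge0\}$. So the topological type of this space determines the $*$-branch.

\emph{The function.} Let $q_\sigma$ be the centre of $R_\sigma$, and let $q_\sigma^-$ be the centre of its parent's square, with $q_o^-=0$. Let $\Gamma_\sigma$ be the union of the segment $[q_\sigma^-,q_\sigma]$ and the boundaries of the four quarters of $R_\sigma$. Choose $0<\delta_\sigma<2^{-n}$, where $n$ is the level of $\sigma$, so that the open $\delta_\sigma$-neighbourhoods $\Gamma'_\sigma$ of the sets $\Gamma_\sigma$ have total area less than $1$.

Since $C$ has no isolated points, we can recursively choose open balls $B_\sigma\subseteq L$, with centres $t_\sigma\in C$ and radii less than $\delta_\sigma$, such that the balls of the children of $\sigma$ have disjoint closures contained in the concentric ball of half the radius of $B_\sigma$. Let $\beta_\sigma\colon L\to[0,1]$ be continuous, equal to $1$ on this smaller ball, and $0$ outside $B_\sigma$. Put
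\[
w=\sum_\sigma\beta_\sigma\,(q_\sigma-q_\sigma^-).
\]
The terms at each level have disjoint supports, and those at level $n\ge1$ have size at most $2^{-n}$. So $w$ is continuous. The balls along a branch $b$ shrink to a point $t_b\in C$, and $b\mapsto t_b$ is a homeomorphic embedding. The point $w(t_b)$ is the common point of the squares along $b$. If, on the other hand, $t$ lies in $B_\sigma$ but in none of its children's balls, then $w(t)\in[q_\sigma^-,q_\sigma]$.

\emph{The level sets.} For a $1$-Lipschitz $v$, let
\[
A_v=(v(t_o)+R_o)\setminus\bigcup_\sigma(v(t_\sigma)+\Gamma'_\sigma).
\]
This set has positive area, and the condition $c\in A_v$ is closed in $(v,c)$. Fix $c\in A_v$ and write $c_\sigma=c-v(t_\sigma)$. We have $\dist(c_\sigma,\Gamma_\sigma)\ge\delta_\sigma$, and $v$ is $1$-Lipschitz. Therefore:
\begin{quote}
$(\dagger)$ if $t\in B_\sigma$, then $c-v(t)\notin\Gamma_\sigma$, and $c-v(t)$ lies in a given quarter of $R_\sigma$ if and only if $c_\sigma$ does.
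\end{quote}
Call $o$ \emph{active}, and call a child $\tau$ of an active node $\sigma$ active if $c_\sigma\in R_\tau$. By $(\dagger)$ and induction, for each active $\sigma$ the point $c_\sigma$ lies in exactly one quarter of $R_\sigma$. So the active nodes form a subtree of the kind considered above.

We claim that the level set of $w+v$ at $c$ consists of the points $t_b$ for which $b$ is a branch of this subtree. If $b$ is such a branch, then $c_\sigma\in R_\sigma$ along $b$, and in the limit $c-v(t_b)=w(t_b)$. Conversely, suppose that $w(t)=c-v(t)$. If $t\notin B_o$ then $w(t)=0$, so $|c_o|=|v(t)-v(t_o)|\le\diam L$, contrary to $c_o\in R_o$. There is no last node $\sigma$ with $t\in B_\sigma$, as otherwise $c-v(t)=w(t)\in\Gamma_\sigma$, contrary to $(\dagger)$. So $t=t_b$ for some branch $b$. Now $c-v(t)=w(t)$ lies in every square along $b$, so $(\dagger)$ shows that all the nodes of $b$ are active. This proves the claim.

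Thus the level set lies in $C$, and its topological type determines the active $*$-branch $b$. It therefore determines $c=w(t_b)+v(t_b)$.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:precise}}\label{s:proof}

It remains to prove Parts (ii) and (iii) of Theorem~\ref{t:precise}. We use a variant of a counting argument from~\cite{BBGLW}.

\begin{lemma}\label{l:count}
Let $S$ be a countable dense set. Suppose that $S$ has an infinite subset $S'$ of diameter less than $1$, and that each point of $S'$ has at most $M$ images under the symmetries of $S$, for some fixed $M$. Then $S$ is strongly non-Rado.
\end{lemma}
\begin{proof}
Fix $n$ points of $S'$. The symmetries of $S$ have at most $M^n$ different restrictions to these points. Given the second graph, each such restriction preserves adjacency and non-adjacency with probability at most $\max(p,1-p)^{n(n-1)/2}$. By Lemma~\ref{l:BJ}, the two graphs are isomorphic with probability at most $M^n\max(p,1-p)^{n(n-1)/2}$, which tends to $0$.
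\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:precise}(ii)]
Let $q(x)=\dist(x,W)$, a non-zero continuous seminorm. By Theorem~\ref{t:step} and the invariance of $W$, every symmetry $f$ of $S$ satisfies $q(f(x)-f(y))=q(x-y)$.

Each set $\Lambda=\{x:q(x-y)=s\}$ is null. If $s=0$, it lies in a closed hyperplane. If $s>0$, take a dense sequence of non-zero vectors $v_j$ in the Cameron--Martin space. The Borel sets $\{x\in\Lambda:q(x+v_j-y)<s\}$ cover $\Lambda$ and, by convexity, the $j$th of them meets each translate of $\R v_j$ in at most two points. So they are null.

Given two different pairs of sample points, condition on all the points except one that belongs to just one of the pairs. We see that, almost surely, different pairs $\{x,y\}$ have different values of $q(x-y)$. Then every symmetry preserves every pair, and so is the identity. Apply Lemma~\ref{l:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:precise}(iii)]
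Here $K$ is metrisable, and $X=\cH$ by Lemma~\ref{l:W}. By Lemma~\ref{l:exc}, we are in one of two cases: (A) $K$ is uncountable, or (B) $K$ is countable and contains $0$.

\medskip\noindent\emph{Step 1: coordinates.}
Let $(z_j)$ be dense in the unit ball of $X$, and put $r(\phi)=\sum_j2^{-j}|\phi(z_j)|$. This function is continuous on $K$ and positive on $\Kx$, and $r(\lambda\phi)=|\lambda|r(\phi)$. In each case we shall choose an open set $U\subseteq\Kx$, a vector $h\in X$ with $h=r$ on $U$, and a sequence $(y_j)$ in $X$ with dense span and with $|y_j|\le r$ on $K$. These give a continuous map
\[
\iota\colon\Kx\to L=[-1,1]^{\N},\qquad\iota(\phi)=\bigl(\phi(y_j)/r(\phi)\bigr)_j ,
\]
which identifies two functionals exactly when one is a positive multiple of the other. We give $L$ the metric $\sup_j(2/3)^j|s_j-t_j|$. We shall also choose a Cantor set $C\subseteq L$ and a $\sigma$-compact metrisable space $\Omega$.

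In Case (A), take $y_j=2^{-j}z_j$, and let $\Omega$ be the set of $\phi\in\Kx$ such that $\lambda\phi\notin K$ for all $\lambda>1$. Then $\iota$ is injective on $\Omega$. Since $W=X$, each $\phi\in\Kx$ lies in the support of a flexible vector; let $N$ be the associated function. Any $\lambda\ne0$ with $\lambda\phi\in K$ has the form $N(\phi)/m$ with $m\in\Z$. So each line meets $K$ in a countable set, and hence $\Omega$ is uncountable. Also, $N$ is constant near $\phi$, so only finitely many values $\lambda>1$ are relevant there. As $K$ is closed, it follows that $\Omega$ is open in $K$.

The sets $\{\phi\in K:\phi(h_0)>r(\phi)\}$, as $h_0$ runs over a countable dense subset of $X$, cover $\Kx$. Let $U$ be one of them for which $U\cap\Omega$ is uncountable, and put $h=\sgn(h_0)\min(|h_0|,r)$. Choose a Cantor set $C_0\subseteq U\cap\Omega$, and let $C=\iota(C_0)$.

In Case (B), Baire's theorem gives an $h_0\in X$ with $O_{h_0}=\Kx$. Let $U=\{\phi\in K:\phi(h_0)>0\}$ and $h=\sgn(h_0)r$, so that $\Kx=U\cup-U$. There are $\phi_n\in E$ with $\phi_n\to0$, and then $\|\phi_n/r(\phi_n)\|\to\infty$. By the uniform boundedness principle, there is a $u\in X$ such that $u/h$ is unbounded on $\Kx$, and hence on $U$. Choose a continuous $\chi\colon\R\to[-1,1]$ such that $\chi(u/h)$ takes every rational value in $[-1,1]$ on $U$.

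Let $y_1=h$ and $y_2=h\,\chi(u/h)$, with $y_2(0)=0$, and let the remaining $y_j$ be the vectors $2^{-i}z_i$. Let $\Omega^+$ be the closure of $\iota(U)$. Its points have first coordinate $1$, and their second coordinates fill $[-1,1]$. So $\Omega^+$ contains a Cantor set $C$. Let $\Omega$ be the closure of $\iota(\Kx)$, which is the disjoint union of $\Omega^+$ and $-\Omega^+$.

\medskip\noindent\emph{Step 2: the measure.}
Let $w=(w_1,w_2)$ be given by Lemma~\ref{l:level} for $L$ and $C$. For $i=1,2$, define $\tilde w_i\in\cH=X$ to be zero outside $O_h$, with
\[
\tilde w_i(\phi)=\phi(h)\,w_i\bigl(\iota(\sgn(\phi(h))\phi)\bigr)\qquad(\phi\in O_h).
\]
Let $\gamma$ be the law of
\[
x=\zeta h+\alpha\tilde w_1+\beta\tilde w_2+\sum_j2^{-j}\eta_jy_j ,
\]
where $\zeta,\alpha,\beta,\eta_1,\eta_2,\dots$ are independent standard normal variables. This is a Gaussian measure, with full support because the $y_j$ have dense span. For $\phi\in U$ we have $\phi(x)=r(\phi)\,\hat x(\iota(\phi))$, where
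\[
\hat x(t)=\zeta+\alpha w_1(t)+\beta w_2(t)+\sum_j2^{-j}\eta_jt_j\qquad(t\in L).
\]
The last sum is almost surely a Lipschitz function of $t$, with constant at most $\sum_j(3/4)^j|\eta_j|$.

Let $S$ be a sequence of independent samples. For an ordered triple $\Delta=(x_1,x_2,x_3)$ of different sample points, let
\[
Z(\Delta)=\{t\in L:\hat x_1(t)=\hat x_2(t)=\hat x_3(t)\}.
\]
We can write $(\hat x_1-\hat x_3,\hat x_2-\hat x_3)=z+Pw+v'$. Here $z=(\zeta_1-\zeta_3,\zeta_2-\zeta_3)$, the $2\times2$ matrix $P$ has rows $(\alpha_i-\alpha_3,\beta_i-\beta_3)$, and $v'$ is Lipschitz. These three are independent, and $P$ is almost surely invertible. So $Z(\Delta)$ is the level set of $w+v$ at $c$, where $v=P^{-1}v'$ and $c=-P^{-1}z$.

Call $\Delta$ \emph{good} if $v$ is $1$-Lipschitz and $c\in A_v$. This has positive probability. Indeed, $P^{-1}$ is as small as we like with positive probability and, given $P$ and $v'$, the point $c$ has a positive density.

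\medskip\noindent\emph{Step 3: an invariant.}
Each $x\in S$ defines a continuous function $\bar x$ on $\Omega$. In Case (A) this is the restriction of $x$ to $\Omega$. In Case (B) we put $\bar x(t)=\hat x(t)$ and $\bar x(-t)=-\hat x(t)$ for $t\in\Omega^+$, so that $\bar x(\iota(\phi))=\phi(x)/r(\phi)$ for all $\phi\in\Kx$. Let
\[
Y(\Delta)=\{t\in\Omega:\bar x_1(t)=\bar x_2(t)=\bar x_3(t)\}.
\]
If $\Delta$ is good, then $Z(\Delta)\subseteq C$. So $Z(\Delta)$ is homeomorphic to a compact open subset of $Y(\Delta)$, namely $Y(\Delta)\cap U$ in Case (A) and $Y(\Delta)\cap\Omega^+$ in Case (B).

We claim that, almost surely, $Y(f(\Delta))$ is homeomorphic to $Y(\Delta)$ for every symmetry $f$ of $S$ and every $\Delta$. Given $f$, take $Q$ from Theorem~\ref{t:coord} and put $\Theta\phi=\phi\circ Q^{-1}$. Then $\Theta$ is a linear homeomorphism of $X^*$ that maps $K$ onto itself, and
\begin{equation}\label{e:theta}
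\phi(x)<\phi(y)\iff(\Theta\phi)(f(x))<(\Theta\phi)(f(y))\qquad(\phi\in\Kx,\ x,y\in S).
\end{equation}
In Case (A), $\Theta$ preserves $\Omega$ and the claim follows at once.

In Case (B) we use two properties that hold almost surely. First, every finite linear combination of the coordinate functions on $\Omega$ is a uniform limit of functions $\bar x$ with $x\in S$. This is because a single sample comes within any given distance of it with positive probability. Second, for distinct $x,y\in S$, the function $\bar x-\bar y$ takes both signs in every neighbourhood of each of its zeros. This is because a continuous function on $\Omega^+$ has only countably many local extreme values, while the constant term of $\hat x-\hat y$ has a density and is independent of the other terms.

Let $R\subseteq\Omega\times\Omega$ be the closure of $\{(\iota(\phi),\iota(\Theta\phi)):\phi\in\Kx\}$. It projects onto each factor. By \eqref{e:theta}, if $(s,t)\in R$ and $\bar x(s)<\bar y(s)$, then $\overline{f(x)}(t)\le\overline{f(y)}(t)$. Suppose that $(s,t),(s',t)\in R$ with $s\ne s'$. The points $s$ and $s'$ have first coordinates $\pm1$, so neither is a positive multiple of the other. Hence some finite linear combination of coordinates is positive at $s$ and negative at $s'$. By the first property, for any $x,y\in S$ there is an $x'\in S$ such that $\bar x'$ is greater than both $\bar x$ and $\bar y$ at $s$, and less than both at $s'$. This forces
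\[
\overline{f(x)}(t)=\overline{f(x')}(t)=\overline{f(y)}(t).
\]
So all the functions $\bar x$, $x\in S$, agree at $t$. This contradicts the first property, as $t\ne0$.

The same argument works with the two factors exchanged. So the compact set $R$ is the graph of a homeomorphism of $\Omega$, which takes $\iota(\phi)$ to $\iota(\Theta\phi)$. By the second property, for distinct $x,y\in S$,
\[
\{\bar x=\bar y\}=\overline{\iota(\{\phi:\phi(x)<\phi(y)\})}\cap\overline{\iota(\{\phi:\phi(x)>\phi(y)\})}.
\]
By \eqref{e:theta}, our homeomorphism therefore takes $\{\bar x=\bar y\}$ onto $\{\overline{f(x)}=\overline{f(y)}\}$. The claim follows.

\medskip\noindent\emph{Step 4: rigidity.}
Let $\Delta$ and $\Delta'$ be triples with different underlying sets. Consider the event that $\Delta$ is good and $Z(\Delta)$ is homeomorphic to a compact open subset of $Y(\Delta')$. (As $\Omega$ is $\sigma$-compact and metrisable, this event is analytic, and hence measurable.) Choose a point of $\Delta$ that is not in $\Delta'$, and condition on all the normal variables except the coefficient $\zeta$ of this point. This fixes $v$ and $Y(\Delta')$, and the latter, being second countable, has only countably many compact open subsets. Different values of $\zeta$ give different values of $c$. By Lemma~\ref{l:level}, the event holds for only countably many $\zeta$, so it has probability zero.

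Together with Step 3, this shows that almost surely every symmetry of $S$ maps the underlying set of each good triple to itself. Finally, there is a ball of radius $1/3$ such that, with positive probability, a triple is good and has its first point in this ball. Disjoint triples are independent, so almost surely this ball contains infinitely many points of good triples. Each of these has at most three images under symmetries, and Lemma~\ref{l:count} completes the proof.
\end{proof}

\section{Further Results and Open Problems}

The classification is sensitive to arithmetic. For $0<\lambda<1$, consider the hyperplane
\[
X_\lambda=\{x\in c:\lim_nx_n=\lambda x_1\}
\]
with the supremum norm. Here $K$ consists of the coordinate functionals $\pm\delta_n$ and their limits $\pm\lambda\delta_1$. If $\lambda$ is irrational, then (F2) forces $\delta_1$ to vanish on $W$. So almost all sets are strongly non-Rado, for every Gaussian measure. If $\lambda=k/l$ with $k,l\in\N$, then $x\mapsto(kx_1,lx_2,lx_3,\dots)$ shows that $X_\lambda$ is exceptional: take $L=\N$, topologised so that $n\to1$, with $\nu(1)=k$ and $\nu(n)=l$ otherwise. So almost all sets are Rado, for every Gaussian measure. Angel and Spinka~\cite{AS} found a similar dependence on rationality for circles.

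Theorem~\ref{t:precise}(iii) leaves open whether a second Gaussian measure gives Rado sets. This happens in $c_0$, but it need not happen. Let $L$ be a compact connected metric space, with more than one point, whose only homeomorphism is the identity~\cite{dGW}, and let $X=C(L)$. The constant function $1$ is flexible, so $W=X$. By the Banach--Stone theorem, the only surjective linear isometries are plus and minus the identity. So, by Theorem~\ref{t:coord}, a symmetry preserves the set $\{t:x(t)=y(t)\}$ attached to a pair of points of $S$. For any Gaussian measure this set is non-empty with positive probability, and then almost surely no other pair has the same set. Lemma~\ref{l:count} shows that almost all sets are strongly non-Rado. Thus the answer to the next question must involve the topology of $K$.

\begin{question}
Which separable Banach spaces with $W=X$ carry a Gaussian measure for which almost every countable dense set is Rado?
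\end{question}

In finite dimensions the converse of Theorem~\ref{t:precise}(iv) holds~\cite{BBGLW}. In general it fails, since $\ell_2$ contains a Rado set~\cite{BWZ}. When $W=\{0\}$, all symmetries are restrictions of affine isometries, so what remains is a question about isometry groups.

\begin{question}
Which separable Banach spaces with $W=\{0\}$ contain a Rado set?
\end{question}

\end{document}
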